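\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[text={6in,8.6in},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{{\rm d}x}
\newcommand{\dy}{{\rm d}y}
\newcommand{\dt}{{\rm d}t}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title[A short proof of uniqueness for the fractional filtration equation]{A short proof of uniqueness of very weak solutions \\ for the fractional filtration equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\small
\noindent{\bf Abstract}. Grillo, Muratori and Punzo showed that the Cauchy problem for $u_t+(-\Delta)^s\Phi(u)=0$ has exactly one bounded very weak solution whenever the datum is bounded and $\Phi$ is nondecreasing and locally Lipschitz. We give an elementary proof of uniqueness that takes about one page. The difference of the equations is integrated in time and then tested against the time derivative of a running maximum. No extension, dual problem, minimal solution or weight is involved. The same proof works if $\Phi$ is merely continuous and $(-\Delta)^s$ is replaced by any symmetric L\'evy operator. Existence and local finiteness of the energy are also proved, by standard arguments.
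\par}

\section{Introduction}

This note deals with bounded solutions of the Cauchy problem
\begin{equation}\label{pb}
\begin{cases}
u_t=-\LL\,\Phi(u) & \text{in } \R^d\times\R^+ \, ,\\
u=u_0 & \text{on } \R^d\times\{0\} \, ,
\end{cases}
\end{equation}
with $u_0\in L^\infty(\R^d)$, under the hypothesis
\begin{equation}\label{H}\tag{H}
\Phi:\R\to\R \ \textit{ is continuous and nondecreasing.}
\end{equation}
Porous medium, fast diffusion and Stefan nonlinearities all satisfy \eqref{H}. The operator is
\begin{equation}\label{defL}
\LL f(x):=\frac12\int_{\R^d\setminus\{0\}} D_hf(x)\,\dd\nu(h) \, ,\qquad D_hf(x):=2f(x)-f(x+h)-f(x-h) \, ,
\end{equation}
where $\nu$ is a fixed nonnegative Borel measure with $\int\min\{1,|h|^2\}\,\dd\nu(h)<\infty$. The case of main interest is $\dd\nu=c_{d,s}|h|^{-d-2s}\,\dd h$ with $s\in(0,1)$ and the usual normalizing constant. Then $\LL=(-\Delta)^s$, and \eqref{pb} is the \emph{fractional filtration equation}. Our argument is no longer for general $\nu$ than for this one.

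Energy solutions for power nonlinearities were studied in \cite{PQRV}. For distributional solutions, del Teso, Endal and Jakobsen \cite{TJJ,TJJ2} extended the method of Br\'ezis and Crandall \cite{BC} to \eqref{pb}. They obtained uniqueness under \eqref{H} among bounded solutions whose difference lies in $L^1(\R^d\times(0,T))$. Grillo, Muratori and Punzo \cite{GMP} removed this integrability condition when $\LL=(-\Delta)^s$ and $\Phi$ is locally Lipschitz. Their proof uses the Caffarelli--Silvestre extension \cite{CS} to compare very weak solutions with solutions of spectral problems in balls. The comparison, obtained by duality, yields a minimal solution, and a weighted $L^1$ estimate then shows that there is no other.

Two further lines of work are related. Andreianov and Brassart \cite{AB} proved uniqueness for non-Lipschitz $\Phi$ in the a priori smaller class of bounded \emph{entropy} solutions. For $\LL=(-\Delta)^s$ and $\Phi(u)=|u|^{m-1}u$ with $m\in(0,1)$, uniqueness of very weak solutions in weighted $L^1$ spaces is treated by Ruiz-Cases \cite{RC} if $m>(d-2s)/d$, and by Boudaoud, de Pablo and Quir\'os \cite{BPQ} in the remaining range. Both papers go through a Kato-type inequality for the difference of two solutions. Such an inequality is delicate for very weak solutions, because $\operatorname{sign}(u-v)$ is not an admissible test function.

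Our aim is to prove the theorem of \cite{GMP} directly from the definition of solution, with none of these tools. The proof also covers the two extensions raised in items (1) and (2) of \cite[Section 4.3]{GMP}, namely non-Lipschitz $\Phi$ and the operators of \cite{TJJ}. To our knowledge, uniqueness of bounded very weak solutions is new in this generality.

\subsection{Existence and uniqueness results}

The notion of solution is that of \cite[Definition 1.1]{GMP}.

\begin{defi}\label{def}
A function $u\in L^\infty(\R^d\times\R^+)$ is a \emph{very weak solution} of \eqref{pb} if, for a.e.~$T>0$, the identity
\begin{equation}\label{weak}
\int_{\R^d}u(x,T)\,\varphi(x,T)\,\dx-\int_{\R^d}u_0(x)\,\varphi(x,0)\,\dx=\int_0^T\!\!\int_{\R^d}\big[u\,\varphi_t-\Phi(u)\,\LL\varphi\big]\,\dx\dt
\end{equation}
holds for all $\varphi\in C_c^\infty(\R^d\times[0,T])$.
\end{defi}

\begin{thm}[Existence]\label{exi}
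Let $u_0\in L^\infty(\R^d)$ and assume \eqref{H}. Then \eqref{pb} has a very weak solution $u$, with $\operatorname{ess\,inf}u_0\le u\le\operatorname{ess\,sup}u_0$.
\end{thm}

\begin{thm}[Uniqueness]\label{uni}
Let $u_0\in L^\infty(\R^d)$ and assume \eqref{H}. Then any two very weak solutions of \eqref{pb} coincide almost everywhere.
\end{thm}

Theorems 1.2 and 1.3 of \cite{GMP} are the special case in which $\LL=(-\Delta)^s$ and $\Phi$ is locally Lipschitz. As there, it follows that every solution has locally finite energy. Set
\[
\EE(f):=\frac12\int_{\R^d\setminus\{0\}}\int_{\R^d}|f(x+h)-f(x)|^2\,\dx\,\dd\nu(h) \, .
\]
If $\LL=(-\Delta)^s$, then $\EE(f)=\|(-\Delta)^{s/2}f\|_2^2$. In that case we denote by $E(f)(\cdot,y):=P_s(\cdot,y)*f$ the Caffarelli--Silvestre extension of $f$, where $P_s(x,y):=\kappa_{d,s}\,y^{2s}|(x,y)|^{-d-2s}$ has unit integral in $x$.

\begin{cor}\label{cor}
Assume \eqref{H} and let $u$ be a very weak solution of \eqref{pb}. Then
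\begin{equation}\label{loc}
\int_0^T\EE\big(\zeta\,\Phi(u(\cdot,t))\big)\,\dt<\infty\qquad\forall\zeta\in C_c^\infty(\R^d)\,,\ \forall T>0 \, .
\end{equation}
If $\LL=(-\Delta)^s$, then also
\begin{equation}\label{locext}
\int_0^T\!\!\int_0^R\!\!\int_{B_R}|\nabla E(\Phi(u))|^2\,y^{1-2s}\,\dx\dy\dt<\infty\qquad\forall R,T>0 \, .
\end{equation}
\end{cor}

This contains \cite[Corollary 1.4]{GMP}, in the weighted form established in \cite[Remark 4.3]{GMP}.

\subsection{The strategy of proof}

Given two solutions $u,v$ with the same datum, put
\begin{equation}\label{wzW}
w:=u-v \, ,\qquad z:=\Phi(u)-\Phi(v) \, ,\qquad W(x,t):=\int_0^tz(x,\tau)\,\dd\tau \, .
\end{equation}
Then $W_t=z$ and $\LL W=-w$. By \eqref{H}, wherever $W_t>\eps$ the quantity $\LL W$ is negative and bounded away from zero. For smooth functions, an inspection of maximum points would now give $W\le\eps t$. Here, however, the relation between $W_t$ and $\LL W$ holds only almost everywhere, and mollification destroys it.

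We therefore replace the maximum point by a bounded density. Let $M$ be the running maximum in time of the positive part of a function $V$. Then $M_t$ is nonnegative and vanishes outside the set where $M$ touches $V$ from above. This gives $\iint M_t\,\LL V\ge0$, which is the content of Section \ref{sec:max}. Since $M_t$ is bounded, the error caused by mollification disappears by dominated convergence.

Several ingredients are classical. The time primitive $W$ and the quadratic identity in \eqref{square} below come from Ole\u{\i}nik's uniqueness proof for energy solutions; see \cite{OKC}, \cite[Chapter 5]{V} and, for nonlocal operators, \cite{PQRV,TJJ3}. A time primitive is also central in \cite{HP,BPQ}. Treating a continuous $\Phi$ by separating small and large values of $z$ goes back to \cite{BC}. That a running maximum grows only on the contact set is familiar from Skorokhod's reflection problem \cite{S}, and envelopes monotone in time occur in parabolic Aleksandrov--Bakel'man estimates \cite{T}. The step that we believe to be new is the use of $M_t$ as a multiplier, in place of Ole\u{\i}nik's $W_t$. For existence we claim no novelty: we approximate by bounded operators, in the spirit of \cite{TJJ}, and use the shift by constants and the monotone limit of \cite{GMP}.

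\section{Preliminaries: second differences}\label{sec:pre}

Write $\nabla_hf(x):=f(x+h)-f(x)$. A change of variables gives
\begin{equation}\label{parts}
\int_{\R^d}g\,D_hf\,\dx=\int_{\R^d}\nabla_hg\,\nabla_hf\,\dx=\int_{\R^d}f\,D_hg\,\dx\qquad\forall g\in L^1(\R^d)\,,\ \forall f\in L^\infty(\R^d) \, .
\end{equation}
For $f\in C^2(\R^d)$, Taylor's formula gives
\begin{equation}\label{taylor}
\|D_hf\|_p\le\min\big\{4\|f\|_p\,,\,|h|^2\|\nabla^2f\|_p\big\} \, ,\qquad p\in\{1,\infty\} \, .
\end{equation}
Thus $\LL f$ is bounded if $f$ and $\nabla^2f$ are. Moreover, if $\varphi\in C_c^\infty(\R^d)$, then $\LL\varphi$ is integrable and has zero integral.

Let $\rho_\delta$ be a standard mollifier supported in $B_\delta$, and let $f^\delta:=\rho_\delta*f$. The convolution is always taken in $x$ only. By \eqref{taylor} and Fubini's theorem,
\begin{equation}\label{conv}
\LL f^\delta=(\LL\rho_\delta)*f\qquad\forall f\in L^\infty(\R^d) \, .
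\end{equation}
Finally, fix $\gamma\in C_c^\infty(B_2)$ with $0\le\gamma\le1$ and $\gamma=1$ in $B_1$, and set $\gamma_R(x):=\gamma(x/R)$. By \eqref{taylor} and dominated convergence,
\begin{equation}\label{cut}
\|\LL\gamma_R\|_\infty\le C\int\min\big\{1,|h|^2/R^2\big\}\,\dd\nu(h)\xrightarrow[R\to\infty]{}0 \, .
\end{equation}

\section{An inequality for the running maximum}\label{sec:max}

\begin{lem}\label{key}
Let $V$ be bounded and Lipschitz on $\R^d\times[0,T]$, and of class $C^2$ in $x$ with $\nabla_x^2V$ bounded. Suppose that $V(x,t)\le0$ whenever $t=0$ or $|x|\ge r$. Then
\[
M(x,t):=\max_{0\le\tau\le t}V^+(x,\tau)
\]
is Lipschitz, vanishes whenever $t=0$ or $|x|\ge r$, and satisfies
\begin{equation}\label{keyineq}
0\le M_t\le(V_t)^+\quad\text{a.e.}\,,\qquad\int_0^T\!\!\int_{\R^d}M_t\,\LL V\,\dx\dt\ge0 \, .
\end{equation}
\end{lem}

\begin{proof}
Clearly $M$ is Lipschitz, is nondecreasing in $t$, vanishes where stated, and satisfies $M\ge V$. Take a point $(x,t)$, with $0<t<T$, at which $M_t$ and $V_t$ exist and $M_t>0$. Then $M(x,t)=V(x,t)$, for otherwise $M(x,\cdot)$ would be constant in a right neighbourhood of $t$. So $M-V$ attains its global minimum at $(x,t)$. Hence at this point $M_t=V_t$, and $D_hV\ge D_hM$ for every $h$.

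This proves the first claim in \eqref{keyineq} and shows that $M_t\,D_hV\ge M_t\,D_hM$ a.e. By \eqref{parts},
\begin{equation}\label{square}
\int_0^T\!\!\int_{\R^d}M_t\,D_hV\,\dx\dt\ge\int_0^T\!\!\int_{\R^d}(\nabla_hM)_t\,\nabla_hM\,\dx\dt=\frac12\int_{\R^d}|\nabla_hM(x,T)|^2\,\dx\ge0 \, .
\end{equation}
Now integrate with respect to $\dd\nu(h)$. Fubini's theorem applies because, by \eqref{taylor}, we have $|M_t\,D_hV|\le C\min\{1,|h|^2\}\,\chi_{B_r}(x)$.
\end{proof}

\section{Existence and uniqueness: proofs}

We begin with uniqueness. The existence proof is independent of it.

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{uni}]
Let $u,v$ be two solutions, and let $w,z,W$ be as in \eqref{wzW}. Subtract the identities \eqref{weak} for $u$ and $v$, with the time-independent test function $\rho_\delta(x-\cdot)$. By \eqref{conv},
\begin{equation}\label{eqW}
\LL W^\delta(x,t)=-w^\delta(x,t)\qquad\text{for a.e.~$t>0$ and all $x\in\R^d$} \, .
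\end{equation}

Fix $T,\eps>0$. The functions $u,v$ are bounded, and $\Phi$ is nondecreasing and uniformly continuous on bounded sets. So there is $\eta>0$ such that $z>\eps$ implies $w\ge2\eta$, that is,
\begin{equation}\label{sign}
(z-\eps)^+\,(2\eta-w)^+=0\qquad\text{a.e.}
\end{equation}
Put $K:=T\|z\|_\infty$. By \eqref{cut}, $K\|\LL\gamma_R\|_\infty\le\eta$ for all large $R$. For such $R$ define
\[
V(x,t):=W^\delta(x,t)-\eps t-K\big(1-\gamma_R(x)\big)\qquad\text{on }\R^d\times[0,T] \, .
\]
Since $W^\delta(\cdot,0)=0$ and $|W^\delta|\le K$, Lemma \ref{key} applies to $V$ with $r=2R$. Almost everywhere we have $V_t=z^\delta-\eps$ and, by \eqref{eqW}, $\LL V\le\eta-w^\delta$. Therefore \eqref{keyineq} reads
\[
0\le M_t\le(z^\delta-\eps)^+\chi_{B_{2R}} \, ,\qquad\int_0^T\!\!\int_{\R^d}M_t\,(\eta-w^\delta)\,\dx\dt\ge0 \, .
\]
As $M(\cdot,0)=0$, and $M(\cdot,T)\ge(W^\delta(\cdot,T)-\eps T)^+$ in $B_R$, we obtain
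\begin{align*}
\eta\int_{B_R}\big(W^\delta(x,T)-\eps T\big)^+\dx\le\eta\int_0^T\!\!\int_{\R^d}M_t\,\dx\dt
&\le\int_0^T\!\!\int_{\R^d}M_t\,(2\eta-w^\delta)\,\dx\dt\\
&\le\int_0^T\!\!\int_{B_{2R}}(z^\delta-\eps)^+\,(2\eta-w^\delta)^+\,\dx\dt \, .
\end{align*}
As $\delta\downarrow0$, the functions $z^\delta$, $w^\delta$, $W^\delta(\cdot,T)$ converge a.e.~and boundedly to $z$, $w$, $W(\cdot,T)$. The last integral thus tends to zero by \eqref{sign}, and $W(\cdot,T)\le\eps T$ a.e.~in $B_R$.

Letting $R\to\infty$ and then $\eps\downarrow0$ gives $W(\cdot,T)\le0$. Exchanging $u$ and $v$, we get $W(\cdot,T)=0$ a.e., for every $T>0$. By \eqref{eqW}, $w^\delta=0$ a.e.~for every $\delta$, so $u=v$ a.e.
\end{proof}

\subsection{Existence and local energy}

\begin{proof}[Proof of Theorem \ref{exi}]
Let $c:=\operatorname{ess\,inf}u_0$. Since $\LL\varphi$ has zero integral, \eqref{weak} is unchanged when $u$, $u_0$, $\Phi$ are replaced by $u-c$, $u_0-c$, $\Phi(\cdot+c)-\Phi(c)$. We may therefore assume that $\Phi(0)=0$ and $0\le u_0\le\Lambda:=\operatorname{ess\,sup}u_0$.

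Choose nondecreasing, globally Lipschitz functions $\Phi_n$ that agree with $\Phi$ at $0$ and $\Lambda$ and converge to $\Phi$ uniformly on $[0,\Lambda]$; piecewise affine interpolants will do. Let $\LL_n$ be the operator \eqref{defL} associated with the finite measure $\nu_n:=\chi_{\{|h|>1/n\}}\,\nu$. It is bounded on $L^1(\R^d)$ and on $L^\infty(\R^d)$. By \eqref{taylor}, $\LL_n\varphi\to\LL\varphi$ in $L^1$ for every test function $\varphi$. The equation
\begin{equation}\label{ode}
u_t=-\LL_n\Phi_n(u)
\end{equation}
is an ordinary differential equation in $L^1(\R^d)\cap L^\infty(\R^d)$ with globally Lipschitz right-hand side. Hence it has a global solution for every datum in this space.

Let $u$ be such a solution, and let $v$ be either another one or the constant $\Lambda$. The function $z:=\Phi_n(u)-\Phi_n(v)$ satisfies $z^+\in L^1(\R^d)$ and $\chi_{\{u>v\}}\,z=z^+$. It follows that $\chi_{\{u>v\}}D_hz\ge D_h(z^+)$, and so $\partial_t(u-v)^+\le-\LL_n(z^+)$. The right-hand side has zero integral in $x$, whence
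\begin{equation}\label{contr}
\int_{\R^d}(u-v)^+(x,t)\,\dx\le\int_{\R^d}(u-v)^+(x,0)\,\dx\qquad\forall t>0 \, .
\end{equation}
Denote by $u_{k,n}$ the solution of \eqref{ode} with datum $u_{0k}:=u_0\chi_{B_k}$, $k\in\mathbb N$. By \eqref{contr} and translation invariance,
\begin{equation}\label{bounds}
0\le u_{k,n}\le u_{k+1,n}\le\Lambda \, ,\qquad\|\nabla_hu_{k,n}(\cdot,t)\|_1\le\|\nabla_hu_{0k}\|_1 \, .
\end{equation}

Fix $k$. By \eqref{bounds}, $\|u_{k,n}^\delta(\cdot,t)-u_{k,n}(\cdot,t)\|_1\to0$ as $\delta\downarrow0$, uniformly in $n$ and $t$. For fixed $\delta$, the functions $u_{k,n}^\delta$ are bounded and Lipschitz in $(x,t)$ uniformly in $n$, because
\[
|\nabla u_{k,n}^\delta|\le\Lambda\,\|\nabla\rho_\delta\|_1 \, ,\qquad|\partial_tu_{k,n}^\delta|\le\Phi(\Lambda)\,\|\LL_n\rho_\delta\|_1 \, .
\]
By the Arzel\`a--Ascoli theorem, $\{u_{k,n}\}_n$ is thus totally bounded in $C([0,T];L^1(B_R))$ for all $R,T>0$. Along a diagonal subsequence, $u_{k,n}\to u_k$ in all these spaces and for all $k$. By \eqref{bounds}, $u_k$ increases to a function $u$ with $0\le u\le\Lambda$.

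Thanks to \eqref{parts}, $u_{k,n}$ satisfies \eqref{weak} for every $T$, with $\LL_n$, $\Phi_n$, $u_{0k}$ in place of $\LL$, $\Phi$, $u_0$. Letting $n\to\infty$ and then $k\to\infty$, we obtain \eqref{weak} for $u$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{uni}, $u$ is the solution just constructed. The normalization made above changes $\Phi(u)$ by a constant, and $\EE(\zeta)<\infty$, so we may keep it. Let $f:=\Phi_n(u_{k,n})$ and $\Psi_n(r):=\int_0^r\Phi_n$, and let $\EE_n$ be the energy associated with $\nu_n$. Expanding the products, one checks that
\[
\nabla_h(\zeta^2f)\,\nabla_hf=|\nabla_h(\zeta f)|^2-f\,f(\cdot+h)\,|\nabla_h\zeta|^2 \, .
\]
Together with \eqref{ode} and \eqref{parts}, this gives
\[
\frac{\dd}{\dt}\int_{\R^d}\zeta^2\,\Psi_n(u_{k,n})\,\dx=-\int_{\R^d}\zeta^2f\,\LL_nf\,\dx\le-\EE_n(\zeta f)+\Phi(\Lambda)^2\,\EE(\zeta) \, .
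\]
Since $0\le\Psi_n\le\Lambda\Phi(\Lambda)$ on $[0,\Lambda]$, we deduce that
\[
\int_0^T\EE_n(\zeta f)\,\dt\le\Lambda\Phi(\Lambda)\,\|\zeta\|_2^2+T\,\Phi(\Lambda)^2\,\EE(\zeta) \, .
\]
Fatou's lemma, applied as $n\to\infty$ and then as $k\to\infty$, yields \eqref{loc}.

Now let $\LL=(-\Delta)^s$, and split $\Phi(u)=g_1+g_2$ with $g_1:=\gamma_{2R}\,\Phi(u)$. We use the energy identity of \cite[Section 3.2]{CS}: for $g\in H^s(\R^d)$,
\[
\int_0^\infty\!\!\int_{\R^d}|\nabla E(g)|^2\,y^{1-2s}\,\dx\dy=C_{d,s}\,\|(-\Delta)^{s/2}g\|_2^2 \, .
\]
By \eqref{loc}, the contribution of $g_1$ to \eqref{locext} is finite. The function $g_2$ is bounded and vanishes in $B_{2R}$, while $|\nabla P_s(x,y)|\le Cy^{2s-1}|x|^{-d-2s}$. Hence $|\nabla E(g_2)|^2\,y^{1-2s}\le C_R\,y^{2s-1}$ for $|x|<R$, and this bound is integrable over $y\in(0,R)$.
\end{proof}

\subsection{Final comments and generalizations}

\begin{enumerate}
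\item The uniqueness proof only uses the equation for the difference of two solutions. It therefore applies as it stands when a locally integrable source term is added to \eqref{pb}.

\smallskip
\item Local diffusion can be included. Take $h=\lambda e$ in \eqref{square}, with $e\in\R^d$, divide by $\lambda^2$ and let $\lambda\downarrow0$. This gives \eqref{keyineq} for the operator $-\partial_e^2$, which also satisfies \eqref{conv} and \eqref{cut}. So Theorem \ref{uni} holds for $\LL-\sum_{i=1}^N\partial_{e_i}^2$, with arbitrary vectors $e_1,\dots,e_N$. These are the operators of \cite{TJJ2}, and they include $-\Delta$.

\smallskip
\item Symmetry of the operator enters through \eqref{square} and cannot simply be dropped. If $\LL$ is replaced by $\partial_x$ on $\R$ and $\Phi(u)=(u^+)^2$, the datum $\chi_{(0,\infty)}$ gives rise to both a shock and a rarefaction wave.

\smallskip
\item Boundedness of the solutions is used in \eqref{sign} and in the choice of $K$. We make no claim about unbounded solutions, such as those considered in \cite{RC,BPQ}.
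\end{enumerate}

\end{document}
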